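\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{MainThm}{Theorem}
\newtheorem{MainCor}[MainThm]{Corollary}
\newtheorem{Pro}{Problem}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Secant spaces and the enumeration of scrolls]{Rational normal curves with prescribed secant spaces and the enumeration of scrolls}
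\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $n+3$ general linear subspaces of codimension two in $\PP^n$ are all $(n-1)$-secant to some rational normal curve, and we give a closed formula for the number of such curves. The numbers begin $1,6,15,71,343$. This settles the case left open by Carlini and Catalisano, where the only known answer beyond the plane was Wakeford's six twisted cubics with six given chords.

By a related method we count the rational normal scrolls of any degree and dimension that pass through general points and meet one general linear space. The result is a single alternating sum, which answers a question of Landesman and Patel.
\end{abstract}

\maketitle

\section{Introduction}

A rational normal curve in $\PP^n$ depends on $(n+3)(n-1)$ parameters. It is $n-1$ conditions for the curve to pass through a point. It is also $n-1$ conditions for it to be \emph{$(n-1)$-secant} to a linear space of codimension two, that is, to meet that space in a scheme of length $n-1$. So when $p+l=n+3$, one expects finitely many curves to pass through $p$ general points and be $(n-1)$-secant to $l$ general spaces of codimension two.

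This expectation is unreliable. For $n\ge3$ and $p\geq 1$, Carlini and Catalisano \cite{CC07} proved that there is exactly one curve if $p\le3$ or $l\le1$, and that there is none otherwise. They left the case $p=0$ open.

\begin{Pro}\label{pro:curves}
Is there a rational normal curve that is $(n-1)$-secant to $n+3$ general linear spaces of codimension two in $\PP^n$? If so, how many are there?
\end{Pro}

For $n=2$ this is the conic through five points, and for $n=3$ Wakeford \cite{Wak} found six curves. His argument uses the Cremona transformation defined by four of the six lines, which turns the problem into one about the common chords of two twisted cubics.

In this paper we solve Problem \ref{pro:curves} for all $n$. Existence comes from a tangent space computation. The count has two steps. First, a Gale transform replaces the $2\times n$ matrix defining the curve by a $2\times3$ matrix of linear forms in $n+5$ variables. Second, we compactify the space of such matrices by geometric invariant theory, and we show that the degenerate solutions are all unstable.

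The method has the following features.
\begin{enumerate}
\item After the Gale transform, the size of the matrix no longer depends on $n$. The possible degenerations can therefore be listed once and for all.
\item No blowups or excess intersection calculations are needed. The number of curves is the top self-intersection of one Porteous class.
\item The only group by which we divide is $PGL_2$, so the intersection number is a short sum of residues. The same is true for the rulings of a scroll of any dimension.
\end{enumerate}

The last feature lets us treat a second problem. Landesman \cite{Lan} proved that smooth rational normal scrolls satisfy interpolation. They pass through as many general points as the parameter count allows, and can then be made to meet one more general linear space that uses up the remaining parameters.

\begin{Pro}\label{pro:scrolls}
How many scrolls of degree $d$ and dimension $k$ satisfy these conditions?
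\end{Pro}

Landesman and Patel discuss such counts in \cite[Section 9.3]{LP}. They treat $d=2$, and ask for a simple formula when $d=3$ \cite[Question 9.3.5]{LP}. We give one for all $d\geq3$ and all $k$.

\subsection{Relation to previous work}
The cases $p\ge1$ of the curve problem go back to Steiner, Veronese, Veneroni and Todd. The history is recounted in \cite{CC07}. Secant spaces of arbitrary dimensions are studied in \cite{CC09}, and we do not address that more general question here.

The Gale transform of point sets is classical \cite{EP}, and its version for configurations of subspaces appears in \cite{Hu}. Coble used it to count Veronese surfaces through nine points. Deopurkar and Patel \cite{DP} combined it with the Porteous formula to count $3$-uple Veronese surfaces through thirteen points. The idea of compactifying a family of determinantal varieties by stable $2\times3$ matrices is due to Ellingsrud, Piene and Str\o mme \cite{EPS}, who used it for twisted cubics. We integrate by the localization formula of Jeffrey--Kirwan, Kalkman and Martin \cite{JK,Kal,Mar}.

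Surface scrolls were counted by Coskun \cite{Cos}. In any dimension, the numbers in Problem \ref{pro:scrolls} can be read as genus zero Gromov--Witten invariants of Grassmannians, so each one is in principle accessible to general algorithms. What is new in our answer to Problem \ref{pro:scrolls} is the closed formula.

\section{Definitions}

We work over $\CC$, and $\PP(V)$ is the space of lines in $V$. Throughout, $A$ is a two-dimensional vector space with basis $a_0,a_1$, and $G=PGL(A)$.

\subsection{Matrices and scrolls}\label{sec:matrices}
Let $d\geq2$, $k\geq1$ and $\dim V=d+k$. Up to column operations, a $2\times d$ matrix of linear forms on $V$ with independent columns is a $d$-dimensional subspace $B\subset\Hom(V,A)$. Row operations give the action of $G$. We call $B$ \emph{$1$-generic} if it contains no map of rank one, and we write $\cM_d(V)$ for the set of such $B$. It is a dense open subset of $\Gr(d,\Hom(V,A))$, of dimension $d^2+2dk$.

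For $B\in\cM_d(V)$ and a line $x\subset A$, the subspace
\[V_x=\{z\in V\mid \psi(z)\in x\text{ for all }\psi\in B\}\]
has dimension $k$. The union $S_B$ of the \emph{rulings} $\PP(V_x)$ is a \emph{scroll} of degree $d$ and dimension $k$. We allow cones. We use two standard facts.
\begin{enumerate}
\item[(S1)] A point of $S_B$ outside its vertex lies on exactly one ruling, and $G$ acts freely on $\cM_d(V)$. If $d\ge3$ or $k=1$, then $S_B$ determines $B$ up to $G$. See \cite{EH}.
\item[(S2)] If $k=1$, then $S_B$ is a rational normal curve. A space of codimension two is $(d-1)$-secant to it if and only if it is $\PP(\ker\beta)$ for some nonzero $\beta\in B$ \cite[Lemma 2.1]{CC07}. For general $\beta$ the $d-1$ points are distinct.
\end{enumerate}
In (S2), $\beta$ is unique up to a scalar, because every pencil of $2\times2$ matrices contains a singular one.

\subsection{General fibers}
\begin{Lem}\label{lem:fiber}
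Let $G$ act with finite stabilizers on an irreducible variety $\Sigma$, and let $\Sigma\to\cD$ be an invariant morphism to an irreducible variety.
\begin{enumerate}
\item[(a)] If $\dim\Sigma<\dim\cD+3$, the general fiber is empty.
\item[(b)] If $\dim\Sigma=\dim\cD+3$, the general fiber is a reduced union of finitely many orbits (possibly none), and it lies in any given dense invariant open subset of $\Sigma$.
\end{enumerate}
\end{Lem}
\begin{proof}
A nonempty fiber has dimension at least $3$, which gives (a). For (b), apply (a) to the components of the singular locus and of the complement of the open subset, and then use generic smoothness.
\end{proof}

\subsection{Integration on quotients by $PGL_2$}
Let $T\subset G$ be the diagonal torus. We lift it to $GL(A)$ so that $a_0$ has weight $0$ and $a_1$ has weight $t$.

Let $X$ be a smooth projective $G$-variety with a linearized ample line bundle. Suppose that $T$ acts on this bundle with nonzero weight over every component $F$ of $X^T$. Then every semistable point is stable, and $[X^s/G]$ is a smooth proper Deligne--Mumford stack. The \emph{source} is the component of $X^T$ whose normal weights are all positive multiples of $t$. We call $F$ \emph{positive} if the weight over $F$ has the same sign as the weight over the source.

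\begin{Thm}[\cite{JK,Kal,Mar}]\label{thm:JK}
For $\eta\in H^{2(\dim X-3)}_G(X;\mathbb{Q})$,
\[\int_{[X^s/G]}\eta=-\frac12\sum_{F\text{ positive}}\Res_{t=0}\ t^2\int_F\frac{\eta|_F}{e_T(N_{F/X})}.\]
\end{Thm}

The factor $-t^2/2$ is the product of the roots divided by the order of the Weyl group. As a check on the normalization, $X=(\PP^1)^3$ and $\eta=1$ give $-\frac12(1-3)=1$.

\subsection{Schur functions}
For a partition $\nu$, we write $s_\nu(1^\alpha)$ for the polynomial in $\alpha$ given by the hook content formula. It has degree $|\nu|$. For an integer $\alpha\geq0$ it is the dimension of the $GL_\alpha$-module of highest weight $\nu$, and it vanishes if $\nu$ has more than $\alpha$ rows. We write $f^\nu$ for the number of standard tableaux of shape $\nu$, and $\Delta(w)=\prod_{i<j}(w_i-w_j)$.

\section{Statement of results, extended example, and outline}

Our main result solves Problem \ref{pro:curves}.

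\begin{MainThm}\label{thm:curves}
Let $n\ge2$, and let $L_1,\dots,L_{n+3}\subset\PP^n$ be general linear spaces of codimension two. The number $W_n$ of rational normal curves that are $(n-1)$-secant to every $L_i$ is finite and positive. It is the coefficient of $w_1w_2w_3$ in the Laurent expansion at the origin of
\[\frac{\Delta(w)^2\ \Theta(w)^{n+3}}{12\prod_{i=1}^3(1-w_i)^{n+5}},\qquad\text{where}\quad \Theta(w)=\sum_{i=1}^3\frac1{w_i}-5+w_1w_2w_3\Big(5-\sum_{i=1}^3w_i\Big).\]
Each of these curves meets each $L_i$ in $n-1$ distinct points.
\end{MainThm}

The first values are as follows.
\[\begin{array}{c|ccccc} n&2&3&4&5&6\\\hline W_n&1&6&15&71&343\end{array}\]

To state the second result, fix $d\geq3$ and $k\ge1$, and define $q\ge-1$, $\rho$ and $m$ by
\begin{equation}\label{eq:qrho}
2k-2=q(d-1)+\rho,\qquad 1\le\rho\le d-1,\qquad m=d+2k+1+q.
\end{equation}
Scrolls of degree $d$ and dimension $k$ depend on $d^2+2dk-3=m(d-1)+\rho$ parameters. Containing a point is $d-1$ conditions, and meeting a linear space of dimension $d-1-\rho$ is $\rho$ conditions. When $\rho=d-1$, that space is one more point.

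\begin{MainThm}\label{thm:scrolls}
The number of scrolls of degree $d$ and dimension $k$ in $\PP^{d+k-1}$ that contain $m$ general points and meet a general linear space of dimension $d-1-\rho$ is
\[N_{d,k}=\sum_{j=0}^{k-1}(-1)^j\binom mj\,s_\nu(1^{q+k+1-j}),\qquad \nu=(d^{\,q+1},\rho+1).\]
\end{MainThm}

For $k=1$ this gives $1$, and for $k=2$ it gives $(d-1)(d-2)$. The case $d=3$ answers \cite[Question 9.3.5]{LP}. Let $PP(a,b,c)=s_{(a^b)}(1^{b+c})$ be the number of plane partitions in an $a\times b\times c$ box, which is symmetric in $a,b,c$. Taking $d=3$ and $d=k$ in Theorem \ref{thm:scrolls} gives the following.

\begin{MainCor}\label{cor:cubic}
The number of cubic scrolls of dimension $k$ through $3k+3$ general points of $\PP^{k+2}$ is
\[\sum_{j=0}^{k-1}(-1)^j\binom{3k+2}{j}PP(3,k,k-1-j).\]
For $k=1,\dots,6$ this is $1,\,2,\,10,\,77,\,756,\,8724$. For $k\geq3$, it is also the number of Segre varieties $\PP^1\times\PP^{k-1}$ through $3k+3$ general points of $\PP^{2k-1}$.
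\end{MainCor}

\subsection{Extended example}
We evaluate $W_3$ and $W_4$. Let $H$ be the standard representation of $GL_3$. By Weyl's integration formula and the substitution $w_i\mapsto 1/w_i$, Theorem \ref{thm:curves} says that $-2W_n$ is the multiplicity of $\det$ in the virtual representation
\[\big(H-5+{\det}^{-1}(5-H^*)\big)^{n+3}\otimes\Sym^\bullet(H^*\otimes\CC^{n+5}).\]
By Cauchy's formula, the terms that do not involve $\det^{-1}$ contribute
\[\sum_i\binom{n+3}{i}(-5)^{n+3-i}\,c_i,\qquad c_i=\sum_\pi f^{\pi+(1,1,1)}s_\pi(1^{n+5}),\]
where $\pi$ runs over the partitions of $i-3$ with at most three rows.

\subsubsection{Six lines in $\PP^3$}
The other terms have degree too small to contribute. We find $(c_3,\dots,c_6)=(1,24,356,4168)$, so
\[W_3=-\tfrac12(-2500+9000-10680+4168)=6.\]
This is Wakeford's number.

\subsubsection{Seven planes in $\PP^4$}
Now $(c_3,\dots,c_7)=(1,27,450,5910,66645)$. There is one further term, $7\cdot H^6\cdot5\det^{-1}$, which contributes $35f^{(2,2,2)}=175$. Hence
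\[W_4=-\tfrac12(21875-118125+236250-206850+66645+175)=15.\]

\subsection{Outline}
We prove existence in Section \ref{sec:exist}. In Section \ref{sec:gale} we match the curves with the $2\times3$ matrices that satisfy $n+3$ rank conditions and have linearly independent entries. In Section \ref{sec:excess} we show that for a stable matrix, the independence follows from the rank conditions. This expresses $W_n$ as an integral, which we evaluate in Section \ref{sec:formula}.

Section \ref{sec:scrolls} proves Theorem \ref{thm:scrolls} and is independent of Sections \ref{sec:exist}--\ref{sec:formula}. There we record a scroll by the rulings on which the given points lie, and we choose the stability condition so that no excess occurs.

\section{Existence}\label{sec:exist}

In this section we show that the curves of Theorem \ref{thm:curves} exist. Let $U_j$ be the space of polynomials in $z$ of degree at most $j$.

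\begin{Lem}\label{lem:mult}
Let $D_1,\dots,D_{n+3}\in U_{n-1}$ consist of the monomials $1,z,\dots,z^{n-1}$ and three general polynomials. Every linear map $M\colon U_{n-1}\to U_{n+1}$ with $M(D_i)\in D_iU_2$ for all $i$ is multiplication by an element of $U_2$.
\end{Lem}

\begin{proof}
Write the three general polynomials as the entries of a vector $\sum_{j=0}^{n-1}r_jz^j$, with $r_j\in\CC^3$. Write $M(z^j)=z^jg_j$ with $g_j\in U_2$. The hypothesis says that there are diagonal matrices $Q_0,Q_1,Q_2$ with
\begin{equation}\label{eq:Q}
\sum_jz^jg_j(z)\,r_j=(Q_0+Q_1z+Q_2z^2)\sum_jr_jz^j.
\end{equation}
The coefficients of $z^0$ and $z^{n+1}$ show that $r_0$ is an eigenvector of $Q_0$ and $r_{n-1}$ is an eigenvector of $Q_2$. So $Q_0$ and $Q_2$ are scalars. The coefficients of $z$ and $z^n$ now give
\[Q_1r_0\in\langle r_0,r_1\rangle,\qquad Q_1r_{n-1}\in\langle r_{n-1},r_{n-2}\rangle.\]
View $Q_1$ as a vector and divide vectors entrywise. Then $Q_1$ lies in both $\langle\mathbf 1,r_1/r_0\rangle$ and $\langle\mathbf 1,r_{n-2}/r_{n-1}\rangle$. For general $r_j$ these planes are distinct, including when $n=2$ or $3$. So $Q_1$ is a scalar too.

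After subtracting a multiplication operator from $M$, we may assume that the right side of \eqref{eq:Q} vanishes. Each coefficient on the left is a combination of at most three consecutive $r_j$, and these are independent. Hence every $g_j$ is zero.
\end{proof}

\begin{Prop}\label{prop:exist}
General $L_1,\dots,L_{n+3}$ are $(n-1)$-secant to some rational normal curve.
\end{Prop}

\begin{proof}
Regard $U_n$ as the space of linear forms on $\PP^n$. The $(n-1)$-secant spaces of the standard curve are cut out by the pencils $DU_1$ with $0\ne D\in U_{n-1}$. So we must show that
\[GL(U_n)\times\PP(U_{n-1})^{n+3}\to\Gr(2,U_n)^{n+3},\qquad(g,(D_i))\mapsto(g(D_iU_1)),\]
is dominant. The dimension of the source exceeds that of the target by $4$. It therefore suffices to show that the differential has kernel of dimension at most $4$ at $g=1$ and the $D_i$ of Lemma \ref{lem:mult}.

A vector in the kernel is a tuple $(\gamma,(\dot D_i))$ such that $\gamma(D_ih)+\dot D_ih\in D_iU_1$ for $h=1,z$. Put $M_\gamma(f)=\gamma(zf)-z\gamma(f)$ for $f\in U_{n-1}$. Then $M_\gamma(D_i)\in D_iU_2$, so $M_\gamma$ lies in a three-dimensional space by Lemma \ref{lem:mult}. If $M_\gamma=0$, then $\gamma(z^n)=z^n\gamma(1)$ forces $\gamma(1)$ to be constant, and $\gamma$ is a scalar. If $\gamma=0$, then each $\dot D_i$ is a scalar multiple of $D_i$, so the tangent vector is zero.
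\end{proof}

\section{From curves to $2\times3$ matrices}\label{sec:gale}

In this section we carry out the Gale transform. Until the end of Section \ref{sec:formula} we put $m=n+3\geq5$.

Let $E_1,\dots,E_m$ be two-dimensional vector spaces, and let $\EE=\bigoplus E_i$. Choose a general $V\in\Gr(n+1,\EE)$ and put $K=\EE/V$, so that $\dim K=m+2$. The kernels of the projections $V\to E_i$ define general spaces $L_i\subset\PP(V)$ of codimension two. Dually, the maps $E_i\to K$ are general. We have an exact sequence
\begin{equation}\label{eq:gale}
0\to\Hom(K,A)\to\bigoplus_i\Hom(E_i,A)\to\Hom(V,A)\to0.
\end{equation}
The columns of the matrix of a curve lie in the last term, and the relations among them lie in the first.

Let $X=\Gr(3,\Hom(K,A))$, with its Pl\"ucker polarization. For $\cR\in X$, evaluation gives a map
\[\varphi_\cR\colon K\to\Hom(\cR,A).\]
It is surjective exactly when the six entries of the $2\times3$ matrix $\cR$ are independent. The components of $X^T$ are
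\[F_i=\Gr(3-i,\Hom(K,\CC a_0))\times\Gr(i,\Hom(K,\CC a_1)),\qquad 0\le i\le3,\]
and their weights are proportional to $3-2i\neq0$. By the Hilbert--Mumford criterion, $\cR$ is stable if and only if
\begin{equation}\label{eq:stable}
\dim(\cR\cap\Hom(K,x))\le1\quad\text{for every line }x\subset A.
\end{equation}
In particular, $\cR$ is stable if $\varphi_\cR$ is surjective.

Let $Z\subset X^s$ be the determinantal subscheme on which every restriction map $\cR\to\Hom(E_i,A)$ has rank at most one. Let $Z^\circ\subset Z$ be the open subscheme on which $\varphi_\cR$ is surjective.

\begin{Prop}\label{prop:gale}
The scheme $Z^\circ$ is a reduced union of finitely many free $G$-orbits. These orbits are in bijection with the rational normal curves that are $(n-1)$-secant to all the $L_i$. Each such curve meets each $L_i$ in distinct points.
\end{Prop}

\begin{proof}
We let $V$ vary. Consider the three-dimensional $\cR\subset\Hom(\EE,A)$ whose projections to the $\Hom(E_i,A)$ have rank at most one, and for which $\EE\to\Hom(\cR,A)$ is surjective. The scheme of $3\times4$ matrices of rank at most one is integral of dimension $6$. So these $\cR$ form an integral scheme of dimension $6m-9$.

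Let $\Sigma$ be the Grassmann bundle over it that parametrizes the $V$ contained in the kernel of $\EE\to\Hom(\cR,A)$. This kernel has dimension $2n$, so $\Sigma$ is integral and
\[\dim\Sigma=6m-9+(n+1)(n-1)=\dim\Gr(n+1,\EE)+3.\]
The fiber of $\Sigma$ over $V$ is $Z^\circ$.

Let $\Sigma^\circ\subset\Sigma$ be the subset where
\begin{enumerate}
\item[(i)] the image of $\cR$ in each $\Hom(E_i,A)$ is spanned by an isomorphism $\beta_i$, and
\item[(ii)] the restrictions $\beta_i|_V$ span a $1$-generic subspace $B$ of dimension $n$.
\end{enumerate}
Given (i), the span in (ii) has dimension at most $m-3=n$ by \eqref{eq:gale}. So $\Sigma^\circ$ is open.

Conversely, let $V$ be any space of dimension $n+1$, and take $B\in\cM_n(V)$ and $\beta_1,\dots,\beta_m\in B$ in linearly general position. Factor each $\beta_i$ through an isomorphism $E_i\to A$. This embeds $V$ in $\EE$. Let $\cR$ be the kernel of $\bigoplus\CC\beta_i\to B$. It has dimension three and projects onto each summand. The map $\cR\otimes A^*\to\EE^*$ is injective, because $\EE^*=(\bigoplus\CC\beta_i)\otimes A^*$. Thus $(V,\cR)\in\Sigma^\circ$, and $\Sigma^\circ$ is nonempty.

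By Lemma \ref{lem:fiber}, for general $V$ the scheme $Z^\circ$ is a reduced finite union of orbits contained in $\Sigma^\circ$. These orbits are free by (S1). By (S2), each gives a curve $S_B$ that is $(n-1)$-secant to every $L_i$.

It remains to see that every such curve arises from exactly one orbit. The variety of tuples $(B,[\beta_1],\dots,[\beta_m])$ with $B\in\cM_n(V)$ and $[\beta_i]\in\PP(B)$ is irreducible, of dimension
\[n(n+2)+m(n-1)=\dim\Gr(n-1,V)^m+3.\]
Apply Lemma \ref{lem:fiber} to the map that sends such a tuple to $(\ker\beta_i)_i$. For general $L_i$, it shows that the $\beta_i$ are in linearly general position, and that each $L_i$ meets the curve in distinct points. The curve determines $B$ and the $[\beta_i]$ up to $G$, by (S1) and (S2). So the construction of $\cR$ above inverts the previous one.
\end{proof}

\section{Stable solutions are nondegenerate}\label{sec:excess}

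In this section we prove that $Z=Z^\circ$. For $\cR\in X$, let $S\subset\Hom(\cR,A)=A\otimes\cR^*$ be the image of $\varphi_\cR$. Let $Y\subset S$ be the cone of elements of rank at most one. We put
\[R_S=\{r\in\cR^*\mid A\otimes r\subset S\},\qquad s=\dim S,\qquad c=\dim R_S.\]
The map $\cR\to\Hom(E_i,A)$ has rank at most one if and only if $\varphi_\cR(E_i)\subset A\otimes r$ for some $r\in\cR^*$. The $E_i$ span $K$, so $Y$ spans $S$ whenever $\cR\in Z$.

\begin{Lem}\label{lem:S}
Suppose that $\cR$ is stable, that $Y$ spans $S$, and that $s<6$. Then $\dim Y\le s-2$. Moreover, either $c=0$, or $(s,c)$ is one of $(4,1)$, $(5,1)$, $(5,2)$.
\end{Lem}

\begin{proof}
No nonzero element of $\cR$ is killed by all of $S$. We also recall that a linear space of maps of rank at most one has a common image line or a common kernel hyperplane.

We first claim that the three $2\times2$ minors are linearly independent quadrics on $S$. Every element of $\bigwedge^2\cR$ is decomposable. So a dependence would give a plane $\cR'\subset\cR$ on which every element of $S$ has rank at most one. A common kernel in $\cR'$ is impossible. A common image $x$ would give $\cR'\subset\Hom(K,x)$, contrary to \eqref{eq:stable}. This proves the claim.

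It follows that $Y\ne S$, and that a component of $Y$ of codimension one must be a hyperplane $S'$. Suppose that the elements of $S'$ have a common image $x$. Then the image of $S$ in $\Hom(\cR,A/x)$ has dimension at most one, which again contradicts \eqref{eq:stable}. Suppose instead that they have a common kernel plane $\cR'$. Then the restrictions to $\cR'$ of the elements of $S\setminus S'$ are nonzero multiples of a single map, and this map is injective. So $Y=S'$, which does not span $S$. Therefore $\dim Y\le s-2$.

Finally, $S=A\otimes R_S$ is impossible, since the annihilator of $R_S$ would then be killed by $S$. So $2c<s$. The case $(s,c)=(3,1)$ is excluded because $A\otimes R_S$ would be a hyperplane contained in $Y$.
\end{proof}

\begin{Prop}\label{prop:excess}
For general $V$, we have $Z=Z^\circ$.
\end{Prop}

\begin{proof}
Fix $K$. Let $\cD\subset\prod_i\Hom(E_i,K)$ be the open set on which the images of any $j$ of the $E_i$ span a space of dimension $\min(2j,m+2)$. We bound the dimension of the set of pairs $(\cR,(\iota_i))\in X^s\times\cD$ such that $\cR\in Z$ and $s<6$. We may fix $s$, $c$, and the set of indices $i$ for which $\varphi_\cR\iota_i$ is injective. Let $j$ be the size of this set.

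After choosing a basis of $\cR$, we choose $R_S$, then $S\supset A\otimes R_S$, and then a surjection $K\to S$. So $\cR$ depends on at most
\[c(3-c)+(s-2c)(6-s)+s(m+2)-9\]
parameters.

For fixed $\cR$, the map $\iota_i\mapsto\varphi_\cR\iota_i$ is a linear surjection onto $\Hom(E_i,S)$. There are two cases.
\begin{enumerate}
\item[(i)] The map $\varphi_\cR\iota_i$ is injective. Then its image is $A\otimes r$ with $r\in R_S$. Such maps form a family of dimension $c+3$, hence of codimension $2s-c-3$.
\item[(ii)] The map $\varphi_\cR\iota_i$ is not injective. Then its image lies in a line of the cone $Y$. By Lemma \ref{lem:S}, such maps form a family of dimension at most $s-1$, hence of codimension at least $s+1$.
\end{enumerate}
Adding up, our set of pairs has dimension at most $\dim\cD+3+\varepsilon$, where
\[\varepsilon=2s-12-m+c(3-c)+(s-2c)(6-s)+j(4-s+c).\]

If $c=0$, then $j=0$. In general, the $E_i$ of type (i) lie in $\varphi_\cR^{-1}(A\otimes R_S)$, which is a proper subspace of $K$ of dimension $m+2-s+2c$. Hence $2j\le m+2-s+2c$. The cases allowed by Lemma \ref{lem:S} give the following bounds.
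\[\begin{array}{c|cccc}
(s,c)&(s,0)&(4,1)&(5,1)&(5,2)\\\hline
\varepsilon&4-(s-4)^2-m&2-m+j&3-m&1-m+j\\
\text{upper bound}&4-m&2-m/2&3-m&(3-m)/2
\end{array}\]
All of these are negative because $m\ge5$. By Lemma \ref{lem:fiber}(a), no such pair lies over a general point of $\cD$.
\end{proof}

Let $\delta\in H^{12}_G(X;\mathbb{Q})$ be the Porteous class of the locus where $\cR\to\Hom(E_i,A)$ has rank at most one. It does not depend on $i$.

\begin{Cor}\label{cor:integral}
We have $W_n=\int_{[X^s/G]}\delta^m$.
\end{Cor}

\begin{proof}
The stack $[X^s/G]$ has dimension $3(2m+1)-3=6m$. The scheme $Z$ is the preimage of a product of $m$ determinantal cones under a section of a vector bundle. This product is Cohen--Macaulay of codimension $6m$. By Propositions \ref{prop:gale} and \ref{prop:excess}, $[Z/G]$ consists of $W_n$ reduced points with trivial stabilizers. It has the expected dimension, so its class is $\delta^m$; see \cite[Chapter 14]{Ful}.
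\end{proof}

\section{The formula for $W_n$}\label{sec:formula}

In this section we evaluate the integral of Corollary \ref{cor:integral}. Let $y_1,y_2,y_3$ be the $T$-equivariant Chern roots of $\cR^*$. By homogeneity we may set $t=1$. Put
\[P(y)=y(1+y),\qquad u=y_1y_2y_3,\qquad v=(1+y_1)(1+y_2)(1+y_3).\]

\begin{Lem}\label{lem:delta}
We have $\delta=v^2\alpha+u^2\beta$, where $\alpha$ and $\beta$ are the polynomials
\[\alpha=u\Big(\sum_i\frac1{y_i}-2\Big),\qquad\beta=v\Big(\sum_i\frac1{1+y_i}+2\Big).\]
\end{Lem}

\begin{proof}
The maps $E_i\otimes A^*\to\cR^*$ of rank at most one are resolved by choosing a line $r\subset\cR^*$ that contains the image. So $\delta$ is the pushforward from $\PP(\cR^*)$ of the Euler class of $E_i^*\otimes A\otimes\cR^*/r$. This gives
\[\delta=\sum_i\prod_{j\ne i}\frac{P(y_j)^2}{y_j-y_i}=(uv)^2\sum_i\frac{P(y_i)^{-2}}{\prod_{j\ne i}(y_i-y_j)}.\]
The last sum is the second divided difference of
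\[\frac1{P(y)^2}=\frac1{y^2}-\frac2y+\frac1{(1+y)^2}+\frac2{1+y}.\]
The second divided differences of $1/y$ and $1/y^2$ are $1/u$ and $(\sum_i1/y_i)/u$. The same formulas hold with $1+y$ and $v$ in place of $y$ and $u$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
By Propositions \ref{prop:exist} and \ref{prop:gale}, only the formula remains to be proved.

We apply Theorem \ref{thm:JK}. The source is $F_0$, and the positive components are $F_0$ and $F_1$. In $K$-theory, the tangent bundle of $X$ is $\cR^*\otimes\Hom(K,A)-\cR^*\otimes\cR$. On $F_i$, exactly $i$ of the roots $y_j$ have constant term $-1$, and the others have constant term $0$. We use the standard formula
\[\int_{\Gr(p,N)}f=\frac1{p!}\Res_{y=0}\frac{f(y)\prod_{i\ne j}(y_i-y_j)}{(y_1\cdots y_p)^N}\,dy,\]
in which the $y_i$ are the Chern roots of the dual tautological subbundle. Since $\prod_{i\ne j}(y_i-y_j)=-\Delta(y)^2$ in three variables, we obtain
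\begin{equation}\label{eq:tworesidues}
W_n=\frac1{12}\Res_{(0,0,0)}\Omega+\frac14\Res_{(0,0,-1)}\Omega,\qquad\Omega=\frac{\Delta(y)^2\,\delta^m}{(uv)^{m+2}}\,dy.
\end{equation}

We claim that the second residue vanishes. Expand $\delta^m$ by Lemma \ref{lem:delta}, and consider the term of $\Omega$ that contains $(v^2\alpha)^{m-j}(u^2\beta)^j$. It has a pole along $y_3=-1$ only if $2(m-j)<m+2$, that is, only if $2j\geq m-1$. On the other hand, at $y_1=y_2=0$ the polynomials $\Delta^2$, $\alpha$ and $u$ vanish to orders $2$, $1$ and $2$. So every monomial in the Laurent expansion of this term has total degree in $y_1,y_2$ at least
\[2+(m-j)+4j-2(m+2)=3j-m-2.\]
A nonzero residue needs degree $-2$, and hence $3j\le m$. The two inequalities force $m\le3$, which proves the claim.

In the first residue we substitute $y_i=w_i/(1-w_i)$. Then $1/y_i=1/w_i-1$ and $1/(1+y_i)=1-w_i$, and we find
\[\frac\delta{uv}=\frac{\Theta(w)}{\prod_i(1-w_i)},\qquad\frac{\Delta(y)^2\,dy}{(uv)^2}=\frac{\Delta(w)^2\,dw}{(w_1w_2w_3)^2\prod_i(1-w_i)^2}.\]
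Thus \eqref{eq:tworesidues} is the coefficient in the statement of the theorem.
\end{proof}

\section{Counting scrolls}\label{sec:scrolls}

In this section we prove Theorem \ref{thm:scrolls}. From now on $m$, $q$ and $\rho$ are as in \eqref{eq:qrho}, and we put
\[\kappa=d+k,\qquad e=q+2,\qquad\ell=d-\rho.\]
Then $m-\kappa=e+k-1\ge1$ and $de=m+\ell-3$.

Let $\dim V=\kappa$. Let $\cD$ be the variety of tuples $(z_1,\dots,z_m,\iota)$, where the vectors $z_i\in V$ are in linearly general position and $\iota\colon\CC^\ell\to V$ is injective. We count the scrolls that contain the points $[z_i]$ and meet $\Lambda=\PP(\iota(\CC^\ell))$.

\subsection{A degeneracy locus}
Let
\[X=\PP(A)^{m+1}\times\PP^{\ell-1},\]
with points $(x_0,\dots,x_m,[w])$, and write $z_0=\iota(w)$. Each point of $\cD$ gives a map of vector bundles on $X$,
\[\mu\colon\Hom(V,A)\to\big(A/x_0\otimes\mathcal O(1)\big)\oplus\bigoplus_{i=1}^mA/x_i,\qquad\psi\mapsto(\psi(z_i)\bmod x_i)_i.\]
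A matrix $B$ lies in $\ker\mu$ exactly when each $z_i$ lies in the ruling $V_{x_i}$. If $\ker\mu$ has dimension $d$, then $\coker\mu$ has dimension $e$. So the expected codimension of this locus is $de=\dim X-3$.

We choose the polarization as follows. Put
\[\tau=\min(m-\kappa,\,m/2)-\tfrac14.\]
Give each of $x_1,\dots,x_m$ weight $1$, and give $x_0$ weight $m-2\tau>0$. A \emph{cluster} is a maximal set of indices $i$ for which the $x_i$ coincide. A point of $X$ is stable if every cluster carries less than half of the total weight. In other words, the cluster of $0$ has fewer than $\tau$ other elements, and every other cluster has fewer than $m-\tau$ elements. Since $\tau$ is not an integer, Theorem \ref{thm:JK} applies. Points with distinct $x_i$ are stable.

\begin{Lem}\label{lem:cluster}
Let $I$ be a cluster of a stable point. Either the $z_i$ with $i\notin I$ span $V$, or the $z_i$ with $i\in I$ are linearly independent.
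\end{Lem}

\begin{proof}
If $0\in I$, then more than $m-\tau>\kappa$ of the vectors $z_1,\dots,z_m$ lie outside $I$. If $0\notin I$, then $|I|\le\max(\kappa,m/2)$. So $|I|\le\kappa$ or $m-|I|\geq\kappa$.
\end{proof}

\begin{Lem}\label{lem:petri}
Fix a stable point of $X$. As a function on $\cD$, the map $\mu$ is transverse to every rank stratum.
\end{Lem}

\begin{proof}
Choose $b_i\in A$ spanning $x_i$ and $\xi_i\in A^*$ spanning its annihilator, making the same choice throughout each cluster. The conormal space to the rank stratum is $\ker\mu\otimes(\coker\mu)^*$. Its elements are the tuples $(\psi_0,\dots,\psi_m)$ of elements of $\ker\mu$ that satisfy
\begin{equation}\label{eq:conormal}
\sum_i\psi_i\otimes\xi_i\otimes z_i=0.
\end{equation}
Such a tuple pairs with a variation $(\dot z_i)$ to give $\sum_i\xi_i\psi_i(\dot z_i)$. We must show that if this pairing vanishes identically, then the tuple is zero.

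The vectors $\dot z_0,\dots,\dot z_m$ are arbitrary, so $\xi_i\psi_i=0$ for every $i$. Thus $\psi_i=f_ib_i$ for some $f_i\in V^*$. Since $\psi_i\in\ker\mu$, we have $f_i(z_j)=0$ whenever $x_j\neq x_i$.

Let $I$ be a cluster. If the $z_j$ outside $I$ span $V$, then $f_i=0$ for all $i\in I$. Otherwise the $z_i$ with $i\in I$ are independent, by Lemma \ref{lem:cluster}. For $j\in I$, evaluating the first factor of \eqref{eq:conormal} at $z_j$ gives $\sum_{i\in I}f_i(z_j)z_i=0$. So for $i\in I$ the form $f_i$ vanishes at every $z_j$, and again $f_i=0$.
\end{proof}

\begin{Prop}\label{prop:scrollcount}
Let $\eta$ be the Porteous class of the locus where $\dim\ker\mu\geq d$. Then $N_{d,k}=\int_{[X^s/G]}\eta$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:petri}, the locus in $\cD\times X^s$ where $\dim\ker\mu=d+j$ is smooth over $X^s$, of codimension $(d+j)(e+j)$. We apply Lemma \ref{lem:fiber} to the components of these loci. For a general point of $\cD$, the degeneracy scheme $D\subset X^s$ is then a reduced finite union of orbits. At each of its points, $\dim\ker\mu=d$ and the $x_i$ are distinct. These orbits are free, so there are $\int\eta$ of them.

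At a point of $D$, the space $B=\ker\mu$ is $1$-generic. Indeed, if $fb\in\ker\mu$ with $f\in V^*$ and $0\ne b\in A$, then $f$ vanishes on at least $m-1\ge\kappa$ of the vectors $z_1,\dots,z_m$, so $f=0$. The scroll $S_B$ contains the points $[z_i]$ and meets $\Lambda$.

For the converse, consider the variety of triples in $\cM_d(V)\times X\times\cD$ with $B\subset\ker\mu$. It is open in a vector bundle over $\cM_d(V)\times X$, so it is irreducible. Its dimension is
\[\dim\cD+(d^2+2dk)+(m+\ell)-d(m+1)=\dim\cD+3.\]
At a general point of it, the $x_i$ are distinct and no $[z_i]$ lies in the vertex. Also, $\Lambda$ meets $S_B$ only at $[z_0]$, because $\dim\Lambda<d-1$, which is the codimension of $S_B$. By Lemma \ref{lem:fiber}, all of this holds for every scroll that satisfies general conditions. By (S1), each such scroll therefore comes from exactly one orbit in $D$.
\end{proof}

\begin{Rem}
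Lemma \ref{lem:fiber} also shows that the scrolls being counted are of the generic, balanced type. When $d=k$ they are Segre varieties, as asserted in Corollary \ref{cor:cubic}.
\end{Rem}

\subsection{Evaluation of the integral}
\begin{proof}[Proof of Theorem \ref{thm:scrolls}]
By the Porteous formula, $\eta$ is the Schur class $s_{(d^e)}$ of the target of $\mu$ minus its source. It is unchanged if both bundles are twisted by the same character.

A component of $X^T$ is a copy of $\PP^{\ell-1}$ on which each $x_i$ is $[a_0]$ or $[a_1]$. The source has every $x_i=[a_0]$. Let $h$ be the hyperplane class, and let $j$ be the number of $i\geq1$ with $x_i=[a_1]$. Put $Q(\alpha)=s_\nu(1^\alpha)$. Note that $\nu=(d^{\,e-1},d-\ell+1)$ has $e$ rows and $m-2$ boxes.

Suppose first that $x_0=[a_1]$. The total Chern class of the difference of the two bundles is $(1+t)^{m-\kappa-j}(1+h)$. By the branching rule, the coefficient of $h^{\ell-1}$ in $\eta$ is $Q(m-\kappa-j)\,t^{m-2}$. The Euler class of the normal bundle is $(-1)^{j+1}t^{m+1}$. The component is positive when $j<\tau$.

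Suppose next that $x_0=[a_0]$. After twisting by $-t$, the total Chern class is $(1-t)^{j-\kappa}(1+h)$. The coefficient of $h^{\ell-1}$ in $\eta$ is $Q(j-\kappa)(-t)^{m-2}$. The Euler class is $(-1)^jt^{m+1}$. The component is positive when $m-j>\tau$.

Put $c_j=(-1)^j\binom mjQ(m-\kappa-j)$, and replace $j$ by $m-j$ in the second case. Theorem \ref{thm:JK} and Proposition \ref{prop:scrollcount} give
\[N_{d,k}=\frac12\Big(\sum_{j<\tau}c_j-\sum_{j>\tau}c_j\Big).\]
Since $Q$ has degree less than $m$, we have $\sum_jc_j=0$. Hence $N_{d,k}=\sum_{j<\tau}c_j$.

Finally, $Q(\alpha)=0$ for $\alpha=0,\dots,e-1$, and $m-\kappa=e+k-1$. So $c_j=0$ for $k\le j\le m-\kappa$. As $k-1<\tau<m-\kappa$, we conclude that $N_{d,k}=\sum_{j=0}^{k-1}c_j$. This is the stated formula, since $m-\kappa=q+k+1$.
\end{proof}

\begin{Rem}
For $d=2$ and $k\geq2$, the same argument counts quadrics of rank four together with one of their two rulings. For $k=3$ the sum is $196-12\cdot21+66=10$. This is twice the degree of the hypersurface of singular quadrics in $\PP^4$, as it should be.
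\end{Rem}

\end{document}
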